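# A Non-vanishing Criterion for the Dirac Cohomology of Highest Weight Modules

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\mathfrak g$ be a complex semisimple Lie algebra and $\mathfrak r$ a reductive subalgebra, of any rank, on which an invariant form is nonsingular. Kostant proved that the simple highest weight module $V_\lambda$ has nonzero cubic Dirac cohomology if $\lambda+\rho$ vanishes on the orthocomplement of a Cartan subalgebra of $\mathfrak r$. We prove that this cohomology is nonzero if and only if some weight of the Weyl numerator of $V_\lambda$ vanishes there. We also determine its infinitesimal characters, its maximal constituents and their multiplicities. The weight $\lambda$ is arbitrary, and $\mathfrak r$ need not act locally finitely.

## 0. Introduction

**0.1.** We work in the setting of Kostant's paper [K3]. Thus $\mathfrak g$ is a complex semisimple Lie algebra with a nonsingular invariant symmetric form, $\mathfrak r$ is a subalgebra reductive in $\mathfrak g$ on which the form is nonsingular, and $\mathfrak p=\mathfrak r^\perp$. Let $\square\in U(\mathfrak g)\otimes C(\mathfrak p)$ be the cubic Dirac operator of [K1], and let $\zeta:U(\mathfrak r)\to U(\mathfrak g)\otimes C(\mathfrak p)$ be the diagonal homomorphism.

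Choose a Borel subalgebra $\mathfrak h+\mathfrak n$ as in §1 of [K3]. Then
$$\mathfrak h=\mathfrak t\oplus\mathfrak a,\qquad \mathfrak n=\mathfrak n_{\mathfrak r}\oplus\mathfrak n_{\mathfrak p},$$
where $\mathfrak t+\mathfrak n_{\mathfrak r}$ is a Borel subalgebra of $\mathfrak r$ and $\mathfrak a+\mathfrak n_{\mathfrak p}\subset\mathfrak p$. Put $k=\dim\mathfrak a$. We identify $\mathfrak t^*$ with the space of functionals on $\mathfrak h$ that vanish on $\mathfrak a$.

Let $L=C(\mathfrak p)u$, where $u$ is the product of a basis of $\mathfrak n_{\mathfrak p}$. For any space $E$ on which $\square$ acts, write
$$H_D(E)=\operatorname{Ker}\square/(\operatorname{Ker}\square\cap\operatorname{Im}\square).$$
The Dirac cohomology of a $\mathfrak g$-module $V$ is the $\mathfrak r$-module $H_D(V\otimes L)$.

Let $V_\lambda$ be the simple $\mathfrak g$-module with highest weight $\lambda$. Theorem 0.1 of [K3] says that $H_D(V_\lambda\otimes L)\ne0$ when $\lambda+\rho\in\mathfrak t^*$, and it exhibits $2^k$ independent classes. To state the exact condition, expand the Weyl numerator
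$$e^\rho\prod_{\varphi>0}(1-e^{-\varphi})\,\operatorname{ch}V_\lambda=\sum_{\nu\in\mathfrak h^*}c_\lambda(\nu)\,e^\nu ,$$
and put
$$\Sigma_\lambda=\{\nu\in\mathfrak t^*\mid c_\lambda(\nu)\neq0\}.$$
This set is finite, and the integers $c_\lambda(\nu)$ are given by Kazhdan–Lusztig polynomials. Kostant's condition is that the leading weight $\lambda+\rho$ lies in $\Sigma_\lambda$.

**Theorem 0.1.** *For every $\lambda\in\mathfrak h^*$, one has $H_D(V_\lambda\otimes L)\ne0$ if and only if $\Sigma_\lambda$ is not empty.*

For $x\in\mathfrak t^*$, let $M_x$ and $Z_x$ be the Verma module and the simple module of $\mathfrak r$ with highest weight $x-\rho_{\mathfrak r}$. Write $x\le y$ if $Z_x$ is a composition factor of $M_y$. Comparable elements are conjugate under the Weyl group $W_{\mathfrak r}$.

**Theorem 0.2.** *Let $\lambda\in\mathfrak h^*$.*

*(a) If $Z_y$ is a subquotient of $H_D(V_\lambda\otimes L)$, then $y\le x$ for some $x\in\Sigma_\lambda$.*

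*(b) If $x\in\mathfrak t^*$ and no element of $\Sigma_\lambda$ is greater than $x$, then*
$$[H_D(V_\lambda\otimes L):Z_x]=2^k\,|c_\lambda(x)| .$$

*In particular, the infinitesimal characters of $\mathfrak r$ occurring in $H_D(V_\lambda\otimes L)$ are exactly those given by the elements of $\Sigma_\lambda$.*

The last assertion sharpens, for these modules, Theorem 0.2 of [K3], which confines the infinitesimal characters to $W_{\mathfrak g}(\lambda+\rho)\cap\mathfrak t^*$.

Both theorems come from a more general one. Dirac cohomology can also be formed with $\mathfrak t$ in place of $\mathfrak r$. Let $\mathcal H_x(V)$ be its weight space of weight $x\in\mathfrak t^*$. Let $\mathcal C$ be the class of $\mathfrak g$-modules on which $\mathfrak t$ acts semisimply and $\mathfrak n_{\mathfrak r}$ acts locally nilpotently. Call a simple $\mathfrak g$-module *holonomic* if it comes from a holonomic $\mathcal D$-module on the flag variety (see A.1). Every $V_\lambda$ is holonomic and lies in $\mathcal C$.

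**Theorem 0.3.** *Let $V\in\mathcal C$ be simple and holonomic, and let $x\in\mathfrak t^*$. If $\mathcal H_y(V)=0$ for all $y>x$, then*
$$[H_D(V\otimes L):Z_x]=\dim\mathcal H_x(V).$$
*Hence $V$ has nonzero Dirac cohomology relative to $\mathfrak r$ if and only if it has nonzero Dirac cohomology relative to $\mathfrak t$.*

In §5 we find all the multiplicities when $[\mathfrak r,\mathfrak r]\cong\mathfrak{sl}_2$, and we show that the hypothesis in Theorem 0.2(b) cannot be dropped. In higher rank we do not determine the multiplicities at non-maximal weights in general.

**0.2.** The Dirac cohomology of finite dimensional modules was computed in [K1] for equal rank, in [HKP] for symmetric pairs, and by Mehdi and Zierau [MZ] in general. Huang and Xiao [HX] computed it for $V_\lambda$ when $\mathfrak r$ is a standard Levi subalgebra acting locally finitely. Mehdi and Parthasarathy [MP] constructed further $(\mathfrak g,\mathfrak r)$-modules with nonzero Dirac cohomology. Without local finiteness, Afentoulidis-Almpanis [A] proved non-vanishing for all nonzero modules in category $\mathcal O$ in the equal rank case, and computed the case of simple Verma modules there.

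For dominant $x$, the formula in Theorem 0.2(b) needs only §2 and Proposition 4.2. The difficulty lies in the non-dominant weights. There $\square^2$ need not be semisimple, and $H_D$ has no long exact sequence. We get around this by working modulo a Serre subcategory of modules over the commutant of $\mathfrak r$, and by moving $x$ to a dominant weight with twisting functors.

Several ingredients are borrowed. The homotopies $\square w+w\square$ are those of Huang and Pandžić [HP]. Lemma 2.3 is akin to irreducibility results for Mickelsson algebras [KN]. The twisting functors are Arkhipov's, as developed in [AL] and [AS]. Our induction is modelled on Vogan's use of semisimplicity in Kazhdan–Lusztig theory [V], and the semisimplicity we need comes from Mochizuki's theorem [Mo]. The parity argument in Proposition 4.2 is that of [HX].

## 1. Preliminaries

**1.1.** Put $\mathcal A=U(\mathfrak g)\otimes C(\mathfrak p)$. Under the adjoint action of $\zeta(\mathfrak r)$ it is a sum of finite dimensional simple modules. Let $\mathcal W\subset\mathcal A$ be the commutant of $\zeta(\mathfrak r)$. It contains $\square$.

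Normalize the Casimir elements $\Omega_{\mathfrak g}$ and $\Omega_{\mathfrak r}$ to act by $(\nu,\nu)$ at infinitesimal character $\nu$. By Theorem 2.16 of [K1],
$$\square^2=\Omega_{\mathfrak g}\otimes1-\zeta(\Omega_{\mathfrak r}).\tag{1.1}$$
Thus $\square^2$ is central in $\mathcal W$. All our $\mathcal W$-modules are ungraded.

**1.2.** Let $\widetilde{\mathcal O}$ be the category of $\mathfrak r$-modules on which $\mathfrak t$ is semisimple and $\mathfrak n_{\mathfrak r}$ is locally nilpotent. Its objects are the unions of modules in the BGG category of $\mathfrak r$. If $V\in\mathcal C$, then $V\otimes L\in\widetilde{\mathcal O}$. We write $Y[\mu]$ for the $\mu$-weight space of $Y$.

The following facts are standard [Hu]. They extend to $\widetilde{\mathcal O}$ by taking direct limits.

(a) Let $P_x$ be the projective cover of $Z_x$. The functor $E_x(Y)=\operatorname{Hom}_{\mathfrak r}(P_x,Y)$ is exact and commutes with direct sums. The multiplicity $[Y:Z_x]$ is $\dim E_x(Y)$, and $Y=0$ if all these vanish.

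(b) Each $Y$ is the direct sum of its $Z(\mathfrak r)$-primary components. A component is a quotient of a direct sum of copies of finitely many $P_x$, so its socle filtration is finite.

(c) Put $H^i_x(Y)=H^i(\mathfrak n_{\mathfrak r},Y)[x-\rho_{\mathfrak r}]=\operatorname{Ext}^i(M_x,Y)$. By BGG reciprocity, $M_x$ has a projective resolution that starts with $P_x$ and continues with finite sums of $P_y$, $y>x$. Hence $H^0_x(Y)\subset E_x(Y)$. Moreover, $E_x(Y)/H^0_x(Y)$ and the $H^i_x(Y)$ with $i>0$ are, functorially in $Y$, subquotients of finite sums of $E_y(Y)$ with $y>x$.

(d) Call $x$ *dominant* if $\langle x,\beta^\vee\rangle\notin\mathbb Z_{<0}$ for all positive roots $\beta$ of $\mathfrak r$. Then $P_x=M_x$, and every $\operatorname{ad}\mathfrak r$-finite linear endomorphism of $M_x$ comes from $U(\mathfrak r)$ [BG].

**Lemma 1.1.** *Let $\alpha$ be a simple root of $\mathfrak r$, with reflection $s$, and suppose $\langle x,\alpha^\vee\rangle\notin\mathbb Z_{\ge0}$. If $sx\le sy$, then $x\le y$.*

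**Proof.** By the BGG theorem, $\le$ is the strong linkage order. If $\langle x,\alpha^\vee\rangle\notin\mathbb Z$, then $s$ sends every positive root that is integral on $sx$ to a positive root. So it sends a linkage chain from $sx$ to $sy$ to one from $x$ to $y$. Otherwise $x<sx\le sy$, and the assertion is the lifting property of embeddings of Verma modules [Hu, §4.5]. QED

**1.3.** We use two known properties of Dirac operators; see [K2], [HPR] and [AM].

First, for $\mathfrak s=\mathfrak r$ or $\mathfrak s=\mathfrak h$, the Dirac operator of the pair $(\mathfrak g,\mathfrak t)$ is a sum of two anticommuting terms,
$$\square_{\mathfrak g,\mathfrak t}=\square_{\mathfrak g,\mathfrak s}+(\square_{\mathfrak s,\mathfrak t})_\Delta ,\tag{1.2}$$
where $\Delta$ means that $U(\mathfrak s)$ is embedded diagonally.

Second, let $S_{\mathfrak r}=\wedge\,\mathfrak n_{\mathfrak r}^-\otimes\mathbb C_{\rho_{\mathfrak r}}$ be the spin module of $(\mathfrak r,\mathfrak t)$. For an $\mathfrak r$-module $Y$, the space $Y\otimes S_{\mathfrak r}$ is the space of $\mathfrak n_{\mathfrak r}$-cochains, with weights shifted by $\rho_{\mathfrak r}$. On it $\square_{\mathfrak r,\mathfrak t}=d+\partial$, where $d$ is the cochain differential and $\partial$ has degree $-1$. The same holds for $(\mathfrak g,\mathfrak h)$ and its spin module $S_{\mathfrak g}$.

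The Clifford module that replaces $L$ for the pair $(\mathfrak g,\mathfrak t)$ is $C(\mathfrak t^\perp)/C(\mathfrak t^\perp)\mathfrak n$. It is isomorphic to both $L\otimes S_{\mathfrak r}$ and $C(\mathfrak a)\otimes S_{\mathfrak g}$, since each has dimension $2^{k+\dim\mathfrak n}$ and is generated by a vector killed by $\mathfrak n$. Here odd elements act on the first factor with the sign $\varepsilon=(-1)^i$, where $i$ is the degree in the second factor. Consequently
$$\square_{\mathfrak g,\mathfrak t}=d+\varepsilon\square+\partial\qquad\text{on }(V\otimes L)\otimes S_{\mathfrak r}.\tag{1.3}$$

**Lemma 1.2.** *Let $K=K^0\oplus\dots\oplus K^m$. Let $D=d+\delta+\partial$, with terms of degrees $1,0,-1$, and suppose $D^2=0$. Then $(K,D)$ has a finite filtration by subcomplexes whose quotients are the complexes $(H^i(K,d),\delta)$, each occurring once, together with acyclic complexes.*

**Proof.** We have $d^2=0$ and $d\delta+\delta d=0$. Hence
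$$\sigma_i=K^{<i}\oplus dK^{i-1},\qquad \tau_i=K^{<i}\oplus\operatorname{Ker}(d|K^i)$$
are stable under $D$, and $\tau_{i-1}\subset\sigma_i\subset\tau_i$. The quotient $\tau_i/\sigma_i$ is $(H^i(K,d),\delta)$.

The quotient $\sigma_i/\tau_{i-1}$ is $(K^{i-1}/\operatorname{Ker}d)\oplus dK^{i-1}$. Each of its elements is congruent modulo $\operatorname{Im}D$ to an element of the first summand, and $D$ is injective on that summand. So this quotient is acyclic. QED

## 2. Negligible modules

**2.1.** For $w\in\mathcal W$ put
$$\psi_w=1-\square w-w\square .$$
Since $\square^2$ is central, $\psi_w$ commutes with $\square$. It follows that $\psi_{w'}\psi_w=\psi_{w'+\psi_{w'}w}$, so these elements form a multiplicative set $\Psi$. If $\square v=0$, then $\psi_wv=v-\square wv$. Thus $\Psi$ acts as the identity on $H_D(E)$ for every $\mathcal W$-module $E$.

Call $E$ *negligible* if each of its vectors is killed by some element of $\Psi$. Call a map of $\mathcal W$-modules an *equivalence* if its kernel and cokernel are negligible.

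**Lemma 2.1.** *Negligible modules are closed under subquotients, extensions and direct sums. An equivalence induces an isomorphism on $H_D$. In particular, $H_D(E)=0$ if $E$ is negligible.*

**Proof.** The first statement holds because $\Psi$ is multiplicative. Let $\phi:E\to E'$ be an equivalence.

Suppose $v'\in E'$ and $\square v'=0$. Choose $\psi\in\Psi$ and $v\in E$ with $\psi v'=\phi(v)$. Then $\phi(\square v)=0$, so $\psi'\square v=0$ for some $\psi'\in\Psi$. The cocycle $\psi'v$ maps to $\psi'\psi v'$, which represents the class of $v'$. This proves surjectivity.

Suppose $v\in E$, $\square v=0$ and $\phi(v)=\square v'$. Choose $\psi$ and $v_1$ with $\psi v'=\phi(v_1)$. Then $\psi v-\square v_1\in\operatorname{Ker}\phi$, so $\psi'\psi v=\square\psi'v_1$ for some $\psi'$. Hence the class of $v$ is zero. QED

**Lemma 2.2.** *A simple $\mathcal W$-module $E$ with $H_D(E)=0$ is negligible.*

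**Proof.** As $\mathcal W$ has countable dimension, $\operatorname{End}_{\mathcal W}E=\mathbb C$. So $\square^2$ acts by a scalar $c$. If $c\ne0$, then $\psi_w$ kills $E$ for $w=\square/2c$.

If $c=0$, then $(E,\square)$ is an acyclic complex, and there is a linear map $\eta$ with $\square\eta+\eta\square=1$. Given $v\in E$, the density theorem provides $w\in\mathcal W$ that agrees with $\eta$ on $v$ and $\square v$. Then $\psi_wv=0$. QED

**2.2.** Let $V\in\mathcal C$ and $N=V\otimes L$. The spaces $E_x(N)$ and $H^i_x(N)$ are $\mathcal W$-modules. Since $E_x$ is exact,
$$[H_D(N):Z_x]=\dim H_D(E_x(N)).\tag{2.1}$$

**Lemma 2.3.** *If $V$ is simple and $x$ is dominant, then $E_x(N)$ is a semisimple $\mathcal W$-module.*

**Proof.** The algebra $C(\mathfrak p)$ is semisimple, so $N$ is a finite direct sum of simple $\mathcal A$-modules $N'$. Let $\phi,\phi'\in\operatorname{Hom}_{\mathfrak r}(M_x,N')$ with $\phi\neq0$. It suffices to find $w\in\mathcal W$ with $w\phi=\phi'$.

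Give $\mathcal A$ the adjoint action of $\mathfrak r$. The map
$$\mathcal A\otimes M_x\to N',\qquad a\otimes m\mapsto a\phi(m),$$
is a surjection of $\mathfrak r$-modules. Since $M_x$ is projective and cyclic, $\phi'$ lifts to an $\mathfrak r$-map $M_x\to F\otimes M_x$ for some finite dimensional submodule $F\subset\mathcal A$. By 1.2(d) and complete reducibility, this lift is given by an invariant element $\sum a_i\otimes u_i$ of $F\otimes U(\mathfrak r)$. Take $w=\sum a_i\zeta(u_i)$. QED

**Proposition 2.4.** *Suppose $V\in\mathcal C$ has an infinitesimal character, and $E_y(N)$ is negligible for all $y>x$. Then*
$$H_D(E_x(N))\cong\mathcal H_x(V).$$

**Proof.** If $\Omega_{\mathfrak g}$ does not act by $(x,x)$, both sides vanish by (1.1) for $\mathfrak r$ and for $\mathfrak t$.

Otherwise $\square_{\mathfrak g,\mathfrak t}$ has square zero on $K=(N\otimes S_{\mathfrak r})[x]$, and its cohomology is $\mathcal H_x(V)$. Apply Lemma 1.2 to (1.3). The complexes that occur are $(H^i_x(N),\pm\square)$. For $i>0$ they are negligible by 1.2(c), hence acyclic. Therefore $\mathcal H_x(V)\cong H_D(H^0_x(N))$. Finally, $H^0_x(N)\to E_x(N)$ is an equivalence, again by 1.2(c). QED

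## 3. Twisting functors and the vanishing of Dirac cohomology

**3.1.** Fix a simple root $\alpha$ of $\mathfrak r$. Let $s$ be its reflection and $(e,h,f)$ its $\mathfrak{sl}_2$-triple. The element
$$\dot s=\begin{pmatrix}0&-1\\1&0\end{pmatrix}\in SL_2$$
acts on $\mathfrak r$, $\mathfrak g$ and $\mathcal A$ through the adjoint action.

For a module $Y$ over $\mathfrak r$ or $\mathfrak g$, let $Y_f$ be its Ore localization at the powers of $f$. One has
$$\xi f^{-m}=\sum_{j\ge0}\binom{m+j-1}{j}f^{-m-j}(\operatorname{ad}f)^j(\xi)\qquad(m\ge1).\tag{3.1}$$
Let $TY$ be the cokernel and $T'Y$ the kernel of $Y\to Y_f$, with $\xi$ acting on each as $\operatorname{Ad}(\dot s)\xi$. These functors commute with direct sums and respect primary components. A short exact sequence $0\to Y_1\to Y_2\to Y_3\to0$ gives an exact sequence
$$0\to T'Y_1\to T'Y_2\to T'Y_3\to TY_1\to TY_2\to TY_3\to0.\tag{3.2}$$

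We recall the standard properties of these functors, with the reasons, since we need them for all weights.

*They preserve $\widetilde{\mathcal O}$, and hence $\mathcal C$.* Let $\mathfrak u\subset\mathfrak n_{\mathfrak r}$ be the sum of the root spaces other than $\mathbb Ce$. It is stable under $\operatorname{ad}f$, so by (3.1) it is locally nilpotent on $Y_f$. Also $f$ is locally nilpotent on the kernel and cokernel, and $\operatorname{Ad}(\dot s)\mathfrak n_{\mathfrak r}=\mathfrak u+\mathbb Cf$.

*The module $TM_y$ has the character of $M_{sy}$.* This follows from $M_y\cong\mathbb C[f]\otimes U(\mathfrak u^-)$, since $s$ permutes the roots of $\mathfrak u^-$. By right exactness, every composition factor $Z_z$ of $TZ_y$ satisfies $z\le sy$.

*One has $T'Z_y\cong Z_y$ if $\langle y,\alpha^\vee\rangle\in\mathbb Z_{>0}$, and $T'Z_y=0$ otherwise.* In the first case $Z_y$ is integrable for $SL_2$. In the second case $f$ is injective on it.

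*For a $\mathfrak g$-module $V$ there is an isomorphism of $\mathfrak r$-modules, compatible with the action of $\mathcal W$,*
$$T(V\otimes L)\cong TV\otimes L.\tag{3.3}$$
Indeed, $\zeta(f)$ is the sum of $f\otimes1$ and a nilpotent element commuting with it. So $V_f\otimes L$ is the localization of $V\otimes L$ at $\zeta(f)$. Moreover $\operatorname{Ad}(\dot s)$ is inner on $C(\mathfrak p)$ and trivial on $\mathcal W$.

The following proposition is proved in the Appendix. For simple highest weight modules and a simple root of $\mathfrak g$ it is a known consequence of the Kazhdan–Lusztig conjecture; see [AS]. Here $\alpha$ need not be a root of $\mathfrak g$, and $TV$ need not lie in category $\mathcal O$.

**Proposition 3.1.** *Let $V\in\mathcal C$ be simple and holonomic. Then $TV$ has a submodule $V'$ that is a finite direct sum of simple holonomic modules, such that one of the following holds:*

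*(i) $TV=V'$;*

*(ii) $h$ has integer eigenvalues on $V$, and $TV/V'\cong V$.*

**3.2.** In this subsection assume $\langle x,\alpha^\vee\rangle\notin\mathbb Z_{\ge0}$. Let $Y\in\widetilde{\mathcal O}$ carry a commuting action of $\mathcal W$. Say that $Y$ is *negligible from $x$ on* if $E_y(Y)$ is negligible for all $y\ge x$.

**Lemma 3.2.** *If $Y$ is negligible from $x$ on, then $TY$ and $T'Y$ are negligible from $sx$ on.*

**Proof.** The socle filtration of a primary component of $Y$ is finite and $\mathcal W$-stable. Its layers are sums of modules $F\otimes Z_y$, where $F$ is a $\mathcal W$-subquotient of $E_y(Y)$. By (3.2) we may assume $Y=F\otimes Z_y$. Then
$$E_z(TY)=F\otimes E_z(TZ_y),\qquad E_z(T'Y)=F\otimes E_z(T'Z_y).$$
Let $z\ge sx$. It suffices to show that if either space is nonzero, then $y\ge x$, since $F$ is then negligible.

If $E_z(TZ_y)\neq0$, then $sx\le z\le sy$, and Lemma 1.1 applies. If $E_z(T'Z_y)\ne0$, then $y=z$ is integral on $\alpha^\vee$. In that case $\langle x,\alpha^\vee\rangle$ is a negative integer, and $y\ge sx>x$. QED

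**Lemma 3.3.** *Suppose $E_y(Y)$ is negligible for all $y>x$. Then $E_z(TY)$ is negligible for all $z>sx$, and there are equivalences*
$$E_x(Y)\longleftarrow H^0_x(Y)\longrightarrow E_{sx}(TY).$$

**Proof.** The left arrow is an equivalence by 1.2(c). Put $F=H^0_x(Y)=\operatorname{Hom}_{\mathfrak r}(M_x,Y)$, and consider the evaluation map $F\otimes M_x\to Y$.

Applying $E_x$ to this map gives the left arrow. For $y>x$, the functor $E_y$ kills its source and takes its target to a negligible module. So the kernel and cokernel of the evaluation map are negligible from $x$ on.

Factor the map through its image, and apply (3.2) and Lemma 3.2. We find that the kernel and cokernel of $F\otimes TM_x\to TY$ are negligible from $sx$ on. Since $TM_x$ has the character of $M_{sx}$, the space $E_z(TM_x)$ is zero for $z>sx$ and one dimensional for $z=sx$. Both assertions follow. QED

**3.3.** We can now prove the result on which the rest of the paper depends.

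**Theorem 3.4.** *Let $V\in\mathcal C$ be simple and holonomic, and put $N=V\otimes L$. Suppose that $E_y(N)$ is negligible for all $y>x$, and that $H_D(E_x(N))=0$. Then $E_x(N)$ is negligible.*

**Proof.** Let $w\in W_{\mathfrak r}$ be of minimal length such that $wx$ is dominant. We argue by induction on this length, for all $V$ at once. If $w=1$, the theorem follows from Lemmas 2.3 and 2.2.

Otherwise choose a simple root $\alpha$ with $w\alpha<0$. Then $ws$ is shorter than $w$ and takes $sx$ to a dominant weight. Minimality of $w$ gives $\langle x,\alpha^\vee\rangle\neq0$, and dominance of $wx$ gives $\langle x,\alpha^\vee\rangle\notin\mathbb Z_{>0}$. So §3.2 applies.

Let $V'\subset TV$ be as in Proposition 3.1. By (3.3) there is an exact sequence
$$0\to V'\otimes L\to TN\to(TV/V')\otimes L\to0 .$$
We claim that the last term is negligible from $sx$ on. In case (i) it is zero. In case (ii) it is $N$, and $h$ has integer eigenvalues on $N$. If $\langle x,\alpha^\vee\rangle\notin\mathbb Z$, then $E_z(N)=0$ for all $z\geq sx$. If $\langle x,\alpha^\vee\rangle\in\mathbb Z$, then $sx>x$ and the claim is part of the hypothesis.

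Together with Lemma 3.3, the claim shows that $E_z(V'\otimes L)$ is negligible for $z>sx$. It also gives equivalences
$$E_x(N)\longleftarrow H^0_x(N)\longrightarrow E_{sx}(TN)\longleftarrow E_{sx}(V'\otimes L).\tag{3.4}$$
By Lemma 2.1, $H_D(E_{sx}(V'\otimes L))=0$.

Now $V'$ is a direct sum of simple holonomic modules in $\mathcal C$. Each summand therefore satisfies the hypotheses of the theorem at $sx$. By induction, $E_{sx}(V'\otimes L)$ is negligible. By (3.4), so is $E_x(N)$. QED

## 4. Consequences of Theorem 3.4

**4.1.** The following statement contains Theorem 0.3.

**Theorem 4.1.** *Let $V\in\mathcal C$ be simple and holonomic, and put $N=V\otimes L$. Suppose $\mathcal H_y(V)=0$ for all $y>x$. Then $[H_D(N):Z_x]=\dim\mathcal H_x(V)$. If moreover $\mathcal H_x(V)=0$, then $E_x(N)$ is negligible.*

**Proof.** Suppose $E_y(N)$ is not negligible for some $y>x$. There are finitely many $y>x$, so we may take $y$ maximal with this property. Proposition 2.4 gives $H_D(E_y(N))\cong\mathcal H_y(V)=0$. This contradicts Theorem 3.4.

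Thus $E_y(N)$ is negligible for all $y>x$. The first assertion now follows from (2.1) and Proposition 2.4, and the second from Theorem 3.4. QED

For the last sentence of Theorem 0.3, apply this to every $x$ if all the spaces $\mathcal H_x(V)$ vanish. Otherwise apply it to an $x$ that is maximal with $\mathcal H_x(V)\neq0$.

**4.2.** It remains to compute $\mathcal H_x(V_\lambda)$. We use the following parity theorem: *for all $\lambda,\mu\in\mathfrak h^*$, the degrees $i$ with $H^i(\mathfrak n,V_\lambda)[\mu]\ne0$ have the same parity.* This cohomology is $\operatorname{Ext}^i_{\mathcal O}$ from the Verma module of highest weight $\mu$ to $V_\lambda$. For regular integral weights the parity theorem is Vogan's form [V] of the Kazhdan–Lusztig conjecture. For singular integral weights it is due to Soergel [S1], and the general case reduces to these by Theorem 11 of [S2].

**Proposition 4.2.** *For all $\lambda\in\mathfrak h^*$ and $x\in\mathfrak t^*$, one has $\dim\mathcal H_x(V_\lambda)=2^k|c_\lambda(x)|$.*

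**Proof.** Use (1.2) with $\mathfrak s=\mathfrak h$. The space on which $\mathcal H_x(V_\lambda)$ is computed is the direct sum of the $\square_{\mathfrak g,\mathfrak t}$-stable subspaces
$$C(\mathfrak a)\otimes(V_\lambda\otimes S_{\mathfrak g})[\nu],\qquad\nu\in\mathfrak h^*,\quad\nu|\mathfrak t=x .$$
On such a subspace the second term of (1.2) is Clifford multiplication by the vector of $\mathfrak a$ dual to $\nu|\mathfrak a$. Hence, for $a\in\mathfrak a\subset C(\mathfrak a)$,
$$\square_{\mathfrak g,\mathfrak t}\,a+a\,\square_{\mathfrak g,\mathfrak t}=2\nu(a).$$
So the subspace contributes nothing unless $\nu|\mathfrak a=0$, that is, unless $\nu=x$. In that case it consists of $2^k$ copies of $K=(V_\lambda\otimes S_{\mathfrak g})[x]$, with the operator $\square_{\mathfrak g,\mathfrak h}=d+\partial$.

If $(x,x)\ne(\lambda+\rho,\lambda+\rho)$, this operator is invertible and $c_\lambda(x)=0$. Otherwise it has square zero, and Lemma 1.2 applies with $\delta=0$. The connecting maps of the filtration are odd, so they vanish by the parity theorem. Therefore the cohomology of $K$ has dimension
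$$\sum_i\dim H^i(\mathfrak n,V_\lambda)[x-\rho]=\Big|\sum_i(-1)^i\dim K^i\Big|=|c_\lambda(x)| .$$
QED

**Proof of Theorems 0.1 and 0.2.** Theorem 0.2(b) is Theorem 4.1 combined with Proposition 4.2. If no $x\ge y$ lies in $\Sigma_\lambda$, then (b) gives multiplicity zero for $Z_y$. This proves (a). Every element of $\Sigma_\lambda$ lies below a maximal element $x$ of $\Sigma_\lambda$ in the same $W_{\mathfrak r}$-orbit, and $Z_x$ occurs by (b). This proves the assertion on infinitesimal characters, and Theorem 0.1. QED

**4.3.** Although $H_D$ has no long exact sequence, the vanishing statement passes to extensions.

**Corollary 4.3.** *Let $V$ be a module in category $\mathcal O$ of $\mathfrak g$, with composition factors $V_{\lambda_1},\dots,V_{\lambda_m}$. If $Z_y$ is a subquotient of $H_D(V\otimes L)$, then $y\le x$ for some $x\in\bigcup_j\Sigma_{\lambda_j}$.*

**Proof.** If there is no such $x$, then every $E_y(V_{\lambda_j}\otimes L)$ is negligible, by Theorem 4.1 and Proposition 4.2. Hence so is $E_y(V\otimes L)$. QED

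For regular $\lambda+\rho$, the integer $|c_\lambda(\nu)|$ is the value at $1$ of a Kazhdan–Lusztig polynomial of the integral Weyl group. It is nonzero exactly when $\nu$ is strongly linked to $\lambda+\rho$. This gives the next corollary.

**Corollary 4.4.** *Let $\lambda+\rho$ be regular. Then $H_D(V_\lambda\otimes L)\neq0$ if and only if the Verma module of highest weight $\lambda$ contains a Verma module of highest weight $\nu-\rho$ with $\nu|\mathfrak a=0$.*

**Remark 4.5.** Suppose $\lambda+\rho\in\mathfrak t^*$, as in [K3]. With the Borel subalgebra chosen there, some element of $\mathfrak t$ has positive real part on the positive roots of $\mathfrak r$, and nonnegative real part on those of $\mathfrak g$. Hence $\lambda+\rho$ is maximal in $\Sigma_\lambda$, and $Z_{\lambda+\rho}$ has multiplicity exactly $2^k$. So Kostant's lower bound is the exact multiplicity at that weight.

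**Remark 4.6.** If $\mathfrak r$ acts locally finitely on $V_\lambda$, then $H_D(V_\lambda\otimes L)$ is a sum of finite dimensional modules $Z_x$. Such $x$ are dominant, so Theorem 0.2(b) determines the whole module. This includes the cases treated in [MZ] and [HX].

**Example 4.7.** Let $\mathfrak g=\mathfrak s\oplus\mathfrak s$ with its Killing form, where $\mathfrak s$ is semisimple, and let $\mathfrak r$ be the diagonal. Then $V_\lambda\boxtimes V_\mu$ has nonzero Dirac cohomology if and only if the Weyl numerators of $V_\lambda$ and $V_\mu$ have a weight in common. Kostant's condition is $\lambda=\mu$.

For regular infinitesimal characters, our condition says that $V_\lambda$ and $V_\mu$ lie in the same block. For singular ones this is not enough. Take $\mathfrak s=\mathfrak{sl}_3$, with weights written modulo $(1,1,1)$, and take $\lambda+\rho=(1,1,0)$ and $\mu+\rho=(0,1,1)$. The numerators are $e^{(1,1,0)}-e^{(1,0,1)}$ and $e^{(0,1,1)}$, so the Dirac cohomology vanishes.

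## 5. The case where $[\mathfrak r,\mathfrak r]\cong\mathfrak{sl}_2$

**5.1.** In this case Remark 4.6 and the following theorem give all the multiplicities, for every $\lambda$.

**Theorem 5.1.** *Suppose $[\mathfrak r,\mathfrak r]\cong\mathfrak{sl}_2$ and $\mathfrak r$ does not act locally finitely on $V_\lambda$. Then*
$$[H_D(V_\lambda\otimes L):Z_x]=2^k|c_\lambda(x)|\qquad\text{for all }x\in\mathfrak t^*.$$

**Proof.** By Theorem 0.2(b) we may assume that $\langle x,\alpha^\vee\rangle=-n$ is a negative integer. We may also assume $(x,x)=(\lambda+\rho,\lambda+\rho)$, since otherwise both sides vanish. The vectors of $V_\lambda$ killed by a power of $f$ form a proper submodule. So $f$ is injective on $V_\lambda$, and hence on $N=V_\lambda\otimes L$.

Let $Y$ be the primary component of $N$ belonging to $x$. Its simple subquotients are among $Z_x$ and the $n$-dimensional module $Z_{sx}$, and the latter does not have the weight $x-\rho_{\mathfrak r}$. So the multiplicity we want is $\dim H_D(E)$, where $E=Y[x-\rho_{\mathfrak r}]$.

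By (1.1), $\square^2$ acts on $E$ as a nonzero multiple of $fe$. Its kernel is therefore $\operatorname{Ker}e=H^0_x(N)$. Passing from $E$ to $\operatorname{Ker}\square^2$ changes neither $\operatorname{Ker}\square$ nor $\operatorname{Ker}\square\cap\operatorname{Im}\square$. Thus $H_D(E)=H_D(H^0_x(N))$. By Lemma 1.2 and Proposition 4.2, it remains to show that $H^1_x(N)=0$.

Suppose not. Then some nonzero functional on $Y$, supported on one weight space, vanishes on $eY$. It is killed by $e$, and also by a power of $f$, because the weights of $Y$ are bounded above. So the full dual $N^*$, and hence $V_\lambda^*$, contains a nonzero $\mathfrak{sl}_2$-finite vector.

The $\mathfrak{sl}_2$-finite vectors form a $\mathfrak g$-submodule of $V_\lambda^*$, so they separate the points of the simple module $V_\lambda$. Hence $Y$ embeds in a product of finite dimensional $\mathfrak{sl}_2$-modules. Its image in each of them is killed by $f^n$. Thus $f^nY=0$, which forces $Y=0$, a contradiction. QED

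**Example 5.2.** Let $\mathfrak g=\mathfrak{sl}_3$, let $\mathfrak r$ be the Levi subalgebra with positive root $\epsilon_1-\epsilon_2$, and let $x=(-1,0,1)$. Take $\lambda+\rho$ to be $(1,0,-1)$ or $(0,1,-1)$. In both cases $|c_\lambda(x)|=|c_\lambda(sx)|=1$.

In the first case $V_\lambda$ is trivial, and $Z_x$ does not occur in its Dirac cohomology. In the second case $Z_x$ occurs once, by Theorem 5.1. So the hypothesis in Theorem 0.2(b) is needed. Indeed, at a non-maximal $x$ the multiplicity is not a function of the numbers $|c_\lambda(\nu)|$ with $\nu\in W_{\mathfrak r}x$.

## Appendix

**A.1.** Let $X$ be the flag variety of $\mathfrak g$. For each infinitesimal character $\chi$, fix a homogeneous sheaf $\mathcal D$ of twisted differential operators on $X$, with dominant twist, whose global sections are $U(\mathfrak g)/U(\mathfrak g)\operatorname{Ker}\chi$. By [BB], the functor $\Gamma$ is exact on quasi-coherent $\mathcal D$-modules and takes simple modules to simple modules or to zero. Every simple $\mathfrak g$-module $V$ with infinitesimal character $\chi$ is $\Gamma(\mathcal V)$ for a unique simple $\mathcal V$.

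We call $V$ holonomic if $\mathcal V$ is. This holds for $V_\lambda$, since $\mathcal V$ is then equivariant for $\exp\mathfrak n$, which has finitely many orbits on $X$.

We use the following theorem of Mochizuki, conjectured by Kashiwara [Mo, §19.4].

*If $p$ is a projective morphism of smooth complex algebraic varieties and $\mathcal F$ is a semisimple holonomic $D$-module, then every $\mathcal H^ip_+\mathcal F$ is semisimple and holonomic.*

We apply it to the projection $p:\mathbb P^1\times X\to X$ and to modules over $\mathcal D_{\mathbb P^1}\boxtimes\mathcal D$. The twist causes no difficulty. The sheaf $\mathcal D$ is Zariski locally untwisted, and semisimplicity of a holonomic module can be tested on a Zariski open covering. Indeed, the local decompositions by strict support are canonical, so they glue. A summand with strict support $Z$ is then the minimal extension of its restriction to any open set meeting $Z$.

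**A.2. Proof of Proposition 3.1.** For $g\in SL_2(\mathbb C[t,t^{-1}])$, the formulas
$$t\mapsto t,\qquad\partial_t\mapsto\partial_t+g^{-1}\frac{dg}{dt},\qquad\xi\mapsto\operatorname{Ad}(g)^{-1}\xi\quad(\xi\in\mathfrak g)$$
define an automorphism of $\mathbb C[t,t^{-1},\partial_t]\otimes U(\mathfrak g)$. Write $g\cdot M$ for the pullback of a module $M$ along it. Then $g_1\cdot(g_2\cdot M)=(g_1g_2)\cdot M$. If $g$ is polynomial in $t$, the same construction applies over $\mathbb C[t,\partial_t]$. If $g$ is constant, it applies to $\mathfrak g$-modules. In this notation the cokernel $V_f/V$ of $V\to V_f$ is $\dot s\cdot TV$.

Let $V=\Gamma(\mathcal V)$ with $\mathcal V$ simple and holonomic, and put
$$M=\exp(tf)\cdot V[t].$$
Transport $\mathcal O_{\mathbb A^1}\boxtimes\mathcal V$ by the automorphism of $\mathbb A^1\times X$ given by the action of $\exp(tf)$. The result is a simple holonomic module $\mathcal M$ over $\mathcal D_{\mathbb A^1}\boxtimes\mathcal D$, with $\Gamma(\mathcal M)=M$.

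*Step 1: $M/\partial_tM\cong V_f/V$.* On the underlying space $V[t]$ of $M$, the element $\partial_t$ acts as $d/dt+f$, and $\xi\in\mathfrak g$ acts as $\exp(-t\operatorname{ad}f)\xi$. The map
$$V[t]\to V_f/V,\qquad t^nv\mapsto(-1)^n\,n!\,f^{-n-1}v,$$
kills the image of $d/dt+f$. It is $\mathfrak g$-equivariant by (3.1).

The induced map on the cokernel of $d/dt+f$ is defined for any $\mathbb C[f]$-module $V$. Its source and target are right exact in $V$ and commute with direct sums. For $V=\mathbb C[f]$ it sends the basis $\{t^n\}$ to a basis. Hence it is always bijective.

*Step 2: the direct image.* Let $j:\mathbb A^1\times X\to\mathbb P^1\times X$ and $i:\{\infty\}\times X\to\mathbb P^1\times X$ be the inclusions. Let $\overline{\mathcal M}$ be the minimal extension of $\mathcal M$, which is simple and holonomic. By Kashiwara's equivalence there is an exact sequence
$$0\to\overline{\mathcal M}\to j_*\mathcal M\to i_+\mathcal Q\to0\tag{A.1}$$
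for some $\mathcal D$-module $\mathcal Q$. Put $Q=\Gamma(\mathcal Q)$. Applying $\mathcal H^0p_+$ and then $\Gamma$, we obtain an exact sequence
$$\Gamma(\mathcal H^0p_+\overline{\mathcal M})\to M/\partial_tM\to Q.\tag{A.2}$$
By A.1, the first term is a finite direct sum of simple holonomic modules. So is its image. We define $V'\subset TV$ to be this image, twisted by $\dot s^{-1}$. Then $TV/V'$ embeds in $\dot s^{-1}\cdot Q$.

*Step 3: the module $Q$.* Put $\tau=t^{-1}$, and take sections of (A.1) over $\operatorname{Spec}\mathbb C[\tau]\times X$. This shows that $M[t^{-1}]$, as a module over $\mathbb C[\tau,\partial_\tau]\otimes U(\mathfrak g)$, has a $\tau$-torsion quotient in which the kernel of $\tau$ is $Q$.

In $SL_2(\mathbb C[t,t^{-1}])$ one has
$$\exp(tf)=\exp(\tau e)\,\dot s\,t^h\exp(\tau e),\qquad t^h=\operatorname{diag}(t,t^{-1}).$$
Since $e$ is locally nilpotent on $V$, the operator $\exp(\tau e)$ gives an isomorphism $\exp(\tau e)\cdot V[t,t^{-1}]\cong V[t,t^{-1}]$. Since $V$ is simple and $h$ acts semisimply, the eigenvalues of $h$ lie in one coset $c+\mathbb Z$. The operator $t^h$ then identifies $t^h\cdot V[t,t^{-1}]$ with $t^c\mathbb C[t,t^{-1}]\otimes V$. Therefore
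$$M[t^{-1}]\cong\big(\exp(\tau e)\,\dot s\big)\cdot\big(t^c\mathbb C[t,t^{-1}]\otimes V\big).\tag{A.3}$$
The automorphism attached to $\exp(\tau e)\dot s$ preserves $\mathbb C[\tau,\partial_\tau]\otimes U(\mathfrak g)$ and fixes $\tau$. On the kernel of $\tau$ in any module, it has the effect of twisting by $\dot s$.

If $c\notin\mathbb Z$, then $t^c\mathbb C[t,t^{-1}]\otimes V$ is simple and has no $\tau$-torsion. Hence $Q=0$.

If $c\in\mathbb Z$, it has the simple torsion-free submodule $\mathbb C[\tau]\otimes V$, which maps to zero in any torsion quotient. The quotient by this submodule is simple, and the kernel of $\tau$ in it is $V$. Hence $Q=0$ or $Q\cong\dot s\cdot V$.

By Step 2, either $TV=V'$, or $c\in\mathbb Z$ and $TV/V'\cong V$. QED
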